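\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}

\begin{document}

\title[Lazard delineability and fully reduced projection]{Sharp Lazard delineability and the validity of fully reduced projection for CAD construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

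\begin{abstract}
Lazard's method for cylindrical algebraic decomposition (CAD) rests on a theorem of McCallum, Parusi\'nski and Paunescu: a polynomial is Lazard delineable on a connected set in which its discriminant, leading coefficient and trailing coefficient are valuation-invariant. We determine exactly what is needed besides the discriminant. It is the leading coefficient if the generic Lazard evaluation has full degree, the trailing coefficient if this evaluation is constant, and nothing in all other cases. We then extend the theorem to equational constraints. We prove that the fully reduced projection proposed by Collins is valid at every level, in any number of variables. The only obstruction is that a constraint may itself vanish identically over a cell of positive dimension, and an example shows that this exception cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

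A \emph{cylindrical algebraic decomposition (CAD)} divides $\R^n$ into cylindrically arranged cells on which given polynomials have constant signs. Following Collins \cite{Collins75}, one computes it by \emph{projection}, which eliminates the variables one at a time, and then by \emph{lifting}, which builds the cells. Each polynomial produced by one projection step enters all the later steps. It is therefore important to know which polynomials can be left out \cite{McCallum98,Brown01}.

Lazard \cite{Lazard94} proposed to keep only discriminants, resultants, and leading and trailing coefficients. His method was validated by McCallum, Parusi\'nski and Paunescu \cite{MPP}. Their main theorem says that a polynomial $f$ is Lazard delineable on a connected set $S$ if its discriminant $D$, leading coefficient $l$ and trailing coefficient $t$ are valuation-invariant in $S$. It applies even when $f$ is \emph{nullified}, that is, vanishes identically over points of $S$.

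The hypotheses on $l$ and $t$ have since been relaxed in the absence of nullification. Brown and McCallum \cite{BM20} showed that $t$ is not needed if $f$ is nullified at no point of $S$. Under the same assumption, Michel et al.\ \cite{Proj} showed that order-invariance of $D$ alone controls the roots in the projective line. Recently Michel, Brown and Mathonet \cite{MBM} strengthened the order-based theory by measuring orders along an auxiliary submanifold which contains $S$. Their criterion for invariance of nullification uses all of $D$, $l$ and $t$.

Much larger savings are expected when the problem has \emph{equational constraints}. Collins \cite{Collins98} proposed, at every level where a constraint is available, to project only the constraint and its resultants with the other polynomials. McCallum \cite{McCallum99,McCallum01} justified this \emph{fully reduced} projection for the first step, for three variables, and under certain conditions for four. In general only a semi-restricted operator has been validated, which retains discriminants and coefficients of the other polynomials \cite{McCallum01,EBD}. Davenport, England and McCallum \cite{DEM} review the problem and treat the second step under additional hypotheses. The difficulty is that a fully reduced step turns order-invariance into mere sign-invariance, so that the argument cannot be repeated. It was hoped in \cite{MPP} that Lazard's valuation would allow better use of constraints, but the same loss occurs in that setting \cite[Theorem 3.3]{DNSU}.

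The present paper improves the theorem of \cite{MPP} in both directions. First, assuming only that $D$ is valuation-invariant, we give a necessary and sufficient condition for Lazard delineability (Theorem \ref{main}). At most one of $l$ and $t$ matters on any given set, and in all but two extreme cases neither does. As a consequence, trailing coefficients are needed only on cells over which \emph{all} the polynomials are independent of the last variable. Second, we prove that fully reduced projection is valid at all levels (Theorems \ref{oriented} and \ref{equational}). Polynomials other than the constraints may be nullified on arbitrary sets.

Section 2 contains the definitions, the statements and the resulting algorithm. Section 3 introduces test families, which generalize the monomial test curves of \cite{MPP}. Section 4 gives a projective form of the Puiseux with parameter theorem, whose proof is deferred to an appendix. The delineability criterion is proved in Section 5 and the results on constraints in Section 6. The main idea there is to let a test curve follow a complex branch of the constraint, and then to push it off that branch by a term of very high order.

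\section{The reduced projections and main results}

Connected sets are always assumed nonempty, and $\N^k$ is ordered lexicographically. The discriminant of a linear polynomial is $1$. A \emph{stack} over $S\subset\R^k$ is the partition of $S\times\R$ into the graphs of finitely many continuous functions $\theta_1<\dots<\theta_s$, $s\ge0$, called \emph{sections}, and the regions they bound, called \emph{sectors}.

\begin{defn}[Lazard valuation and evaluation]
Let $f\in\C[x,z]$ be nonzero, where $x=(x_1,\dots,x_k)$. Define polynomials $f^u$ by the Taylor expansion
\[
f(x,z)=\sum_{u\in\N^k}f^u(\alpha,z)(x-\alpha)^u .
\]
For $\alpha\in\C^k$, let $w_\alpha(f)$ be the least $u$ with $f^u(\alpha,z)\ne0$ in $\C[z]$. For this $u$, the \emph{Lazard evaluation} of $f$ is $f_\alpha(z)=f^u(\alpha,z)$. Thus $f$ is nullified at $\alpha$ if and only if $w_\alpha(f)\neq0$. For nonzero $g\in\C[x]$ the \emph{Lazard valuation} is $v_\alpha(g)=w_\alpha(g)$, and $g$ is \emph{valuation-invariant} in a set on which $v_\alpha(g)$ is constant.
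\end{defn}

Under multiplication, valuations add and evaluations multiply. A product is valuation-invariant in a connected set if and only if each factor is \cite[Proposition 3.4]{MPP}. Regarding $f$ as a polynomial in $k+1$ variables, we have
\begin{equation}\label{fullval}
v_{(\alpha,\zeta)}(f)=(w_\alpha(f),\ord_\zeta f_\alpha).
\end{equation}

\begin{defn}[Lazard delineability]
A nonzero $f\in\R[x,z]$ is \emph{Lazard delineable} on $S\subset\R^k$ if $w_\alpha(f)$ is constant on $S$ and the real roots of $f_\alpha$ form the sections of a stack over $S$, each with constant multiplicity. If moreover $w_\alpha(f)=0$, then $f$ is \emph{delineable} on $S$.
\end{defn}

\begin{defn}[Generic degree]
The \emph{generic degree} $e(f,S)$ is the maximum of $\deg f_\alpha$ over those $\alpha\in S$ at which $w_\alpha(f)$ takes its least value on $S$.
\end{defn}

\begin{thm}\label{main}
Let $f\in\R[x_1,\dots,x_{n-1},z]$ have degree $d\ge1$ in $z$, discriminant $D\ne0$, leading coefficient $l$ and trailing coefficient $t=f(x,0)$. Let $S\subset\R^{n-1}$ be a connected set in which $D$ is valuation-invariant, and put $e=e(f,S)$.
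\begin{enumerate}
\item[(a)] If $0<e<d$, then $f$ is Lazard delineable on $S$.
\item[(b)] If $e=d$, then $f$ is Lazard delineable on $S$ if and only if $l$ is valuation-invariant in $S$.
\item[(c)] If $e=0$, then $f$ is Lazard delineable on $S$ if and only if $t$ is valuation-invariant in $S$.
\end{enumerate}
When $f$ is Lazard delineable, $\deg f_\alpha=e$ throughout $S$, and the sections are analytic if $S$ is an analytic submanifold.
\end{thm}

\begin{exmp}\label{ex1}
In the variables $(x,y,u,z)$, let $f=xu^2z^2+uz+xu+y$, and let $S$ be the $x$-axis of $\R^3$. Then $f$ is nullified on all of $S$, and neither $l=xu^2$ nor $t=xu+y$ is valuation-invariant. So the theorems of \cite{MPP,BM20} do not apply. However $D=u^2(1-4x(xu+y))$ is valuation-invariant and $e=1$, so (a) does apply.

The conditions in (b) and (c) are not automatic in any degree. Let $S$ be the $x$-axis of the $(x,y)$-plane. The polynomial $(xz-1)^d-yz^d$ has $e=d$ and discriminant a constant multiple of $y^{d-1}$, and its root escapes to infinity at the origin. The irreducible polynomial $(yz-x)^d-y$ has $e=0$, leading coefficient $y^d$ and discriminant a constant multiple of $y^{d^2-1}$. It is nullified only at the origin.
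\end{exmp}

A \emph{basis} is a finite set of irreducible, pairwise non-associate polynomials over $\Q$. Let $B\subset\Q[x_1,\dots,x_n]$ be a basis whose elements have positive degree in $z=x_n$. Let $P_0(B)$ be Brown's projection \cite{Brown01}, which consists of their leading coefficients, discriminants and pairwise resultants. For $K=\R$ or $\C$ put
\[
Z_K(B)=\{\alpha\in K^{n-1}: f(\alpha,z)\text{ is constant in $z$ for every }f\in B\}.
\]
Let $T_K(B)$ be the set of those trailing coefficients of elements of $B$ which vanish at some non-isolated point of $Z_K(B)$. Note that $T_\R(B)\subset T_\C(B)$. These sets do not contain $0$, since $Z_K(B)$ is empty if $B$ contains a multiple of $z$.

\begin{cor}\label{basis}
Let the elements of $P_0(B)$ be valuation-invariant in a connected set $S\subset\R^{n-1}$. Suppose that $S\not\subset Z_\R(B)$, or that the elements of $T_\R(B)$ are valuation-invariant in $S$. Then every element of $B$ is Lazard delineable on $S$, and any two of the resulting sections are equal or disjoint.
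\end{cor}

\begin{rem}
Thus Lazard's algorithm remains correct for all inputs, with unchanged lifting, if his projection is replaced by $P_0(B)\cup T_\R(B)$. For example, suppose that one element of $B$ has constant leading coefficient. Then no trailing coefficient is needed at this level, wherever the other elements are nullified. In \cite{BM20} the trailing coefficient is kept for each element which is nullified on an infinite set. Note also that a single sample point can certify that $S\not\subset Z_\R(B)$.
\end{rem}

We turn to equational constraints.

\begin{defn}[Fully reduced scheme]
For $1\le k\le n$ let $A_k\subset\Q[x_1,\dots,x_k]$ be a basis, and let $B_k$ consist of its elements of positive degree in $x_k$. Put $A_0=\emptyset$. Each level $k$ is declared either \emph{free}, in which case $E_k=B_k$, or \emph{constrained}, in which case a nonempty subset $E_k\subset B_k$ is given. Put $F_k=\prod_{f\in E_k}f$ and
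\[
P_k=(A_k\setminus B_k)\cup P_0(E_k)\cup\{\res_{x_k}(f,g): f\in E_k,\ g\in B_k\setminus E_k\}.
\]
These data form a \emph{scheme} if, for every $k$, each element of $P_k$ is a constant times a product of elements of $A_{k-1}$. They form a \emph{Lazard scheme} if the same is also true of each element of $T_\C(E_k)$.
\end{defn}

The aim is an $A_n$-sign-invariant decomposition of
\[
V=\{x\in\R^n: F_k(x_1,\dots,x_k)=0\text{ for every constrained }k\}.
\]
At a constrained level $P_k$ is the fully reduced projection, in the form recalled in \cite[Section 2.1]{DEM}. It uses no discriminants, coefficients or mutual resultants of the elements of $B_k\setminus E_k$. We first state the result for the case where the $F_k$ are not nullified.

\begin{thm}\label{oriented}
For every scheme there are classes $\mathcal C_k$ of connected analytic submanifolds of $\R^k$, $0\le k\le n$, with the following properties.
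\begin{enumerate}
\item A connected analytic submanifold belongs to $\mathcal C_k$ if the elements of $A_k$ are valuation-invariant in it, or if it is contained in a member of $\mathcal C_k$. The elements of $A_k$ are sign-invariant in every member of $\mathcal C_k$.
\item If $S\in\mathcal C_{k-1}$ and $F_k$ is nullified at no point of $S$, then $F_k$ is delineable on $S$ with analytic sections. These sections belong to $\mathcal C_k$, and so do the sectors if $k$ is free.
\end{enumerate}
\end{thm}

This validates Collins' proposal in the usual well-oriented setting. There the finitely many points of nullification are made into cells, as in \cite{Brown01}, and over such a point one can lift with the Lazard evaluations of the elements of $B_k$. The next theorem allows arbitrary nullification.

\begin{thm}\label{equational}
For every Lazard scheme there is a class of connected subsets of the spaces $\R^k$, $0\le k\le n$, called \emph{admissible}, with the following properties.
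\begin{enumerate}
\item A connected subset of $\R^k$ in which the elements of $A_k$ are valuation-invariant is admissible. The elements of $A_k$ are sign-invariant in every admissible subset of $\R^k$.
\item Let $k$ be constrained and $S\subset\R^{k-1}$ admissible. Then either $F_k$ is nullified at every point of $S$, or $F_k$ is delineable on $S$ and its sections are admissible.
\item Let $k$ be free and $S\subset\R^{k-1}$ admissible. Then there is a stack over $S$, semialgebraic if $S$ is, whose sections and sectors are admissible. At every $\alpha\in S$ its sections are given by some of the real roots of $(F_k)_\alpha$, and by all of them if $F_k$ is not nullified at $\alpha$. For algebraic $\alpha$ the roots which occur can be determined by evaluation and root finding, with no further projection.
\end{enumerate}
\end{thm}

\begin{alg}[CAD with fully reduced projection]\label{algo}\mbox{}

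\noindent\emph{Input}: a Lazard scheme.

\noindent\emph{Output}: indices and sample points of cylindrically arranged $A_n$-sign-invariant cells which cover $V$.

\noindent Start from the cell $\R^0$. For $k=1,\dots,n$, treat each cell $S\subset\R^{k-1}$, with sample point $\alpha$, by the first applicable rule.
\begin{enumerate}
\item If $k$ is free, construct the stack of Theorem \ref{equational}(3).
\item If $F_k$ is not nullified at $\alpha$, construct the sections of $F_k$ over $S$.
\item If $S$ is a point, construct the stack given by the real roots of $\prod_{f\in B_k}f_\alpha$.
\item Declare level $k$ free, enlarge $A_{k-1},\dots,A_1$ to obtain a Lazard scheme with the remaining constraints, and start again.
\end{enumerate}
\end{alg}

By Theorem \ref{equational} and induction, every cell constructed is admissible; for rule (3) use \eqref{fullval}. Only points which violate a constraint are discarded, and there are at most $n$ restarts. So the algorithm is correct. For the devices in rules (2) and (3) compare \cite{EBD} and \cite{DNSU}, respectively.

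Below the lowest constrained level one may instead use ordinary Lazard stacks, by Corollary \ref{basis} and Theorem \ref{equational}(1). So no selection of roots is ever needed if the constraints occupy the top levels. In general, neither the selection nor the exception in Theorem \ref{equational}(2) can be removed.

\begin{exmp}\label{ex2}
We use the variables $(x,y,u,z)$. Let $f=u(z^2-x)+y(z^2+1)$ and
\[
A_4=\{u,f\},\quad A_3=\{u,\ y+u,\ y-xu\},\quad A_2=\{y\},\quad A_1=\emptyset .
\]
Let only level $3$ be constrained, with $E_3=\{u\}$. This is a Lazard scheme, and the $x$-axis of $\R^3$ is admissible. But $y-xu$ is not valuation-invariant in this axis. Nor is $f$ Lazard delineable on it, since its evaluation at $(a,0,0)$ is $z^2-a$.

Next let only level $4$ be constrained, with $E_4=\{xz-y\}$, and let
\[
A_4=\{xz-y,\ z\pm u\},\quad A_3=\{x,\ y,\ xu\pm y\},\quad A_2=\{x,y\},\quad A_1=\{x\}.
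\]
This is again a Lazard scheme. The $u$-axis $S$ is a cell of the Lazard decomposition for $A_3$, and $S\times\R\subset V$. There is no sign-invariant stack over $S$, because the lines $z=\pm u$ cross.
\end{exmp}

\section{Basic properties of test families}

Let $\OO$ be the ring of germs at the origin of holomorphic functions of $(p,y)\in\C^r\times\C$, where $r\ge0$ is arbitrary. It is a unique factorization domain in which $y$ is prime. We call a germ \emph{monomial} if it is a unit times $y^m$ for some $m\ge0$. A product is monomial if and only if all its factors are. We write $a^0(p)=a(p,0)$. If $a$ is monomial, then $a^0$ is zero or a unit.

For nonzero $H\in\OO[z]$ let $y^\mu$ be the highest power of $y$ dividing $H$. The \emph{initial form} of $H$ is $\init(H)=(y^{-\mu}H)^0$. It is multiplicative in $H$.

\begin{defn}
A \emph{test family} in $\C^k$ is an element $\psi\in\OO^k$. Its \emph{centre} is $\psi^0$. A polynomial $g\in\C[x_1,\dots,x_k]$ is \emph{$\psi$-invariant} if $g\circ\psi$ is monomial.
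\end{defn}

Substituting $y^N$ for $y$ affects neither centres, nor initial forms, nor invariance. Our notion is related to invariance of the restricted order \cite{MBM,DEM}. It is important here that $\psi$ need be neither real nor an immersion.

The next two lemmas isolate arguments from \cite[Section 5]{MPP}.

\begin{lem}\label{curves}
Let $\mathcal F$ be a finite set of nonzero elements of $\C[x_1,\dots,x_k,z]$, and let $\phi$ be a germ at $0\in\C^r$ of a holomorphic map to $\C^k$. There is a test family $\psi$ with centre $\phi$ such that, for each $f\in\mathcal F$, we have $f(\psi,z)\ne0$ and the following hold.
\begin{enumerate}
\item If $w_{\phi(p)}(f)\ge v$ for all small $p\in[0,\infty)^r$, and $f^v(\phi,z)\ne0$, then $\init(f(\psi,z))=f^v(\phi,z)$.
\item If $f$ does not involve $z$, and $v_{\phi(p)}(f)$ is the same for all small $p\in[0,\infty)^r$, then $f$ is $\psi$-invariant.
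\end{enumerate}
\end{lem}

\begin{proof}
Choose an integer $b$ greater than the degrees of all $f\in\mathcal F$. Put $\psi=\phi(p)+(y^{b^{k-1}},\dots,y^b,y)$ and $|u|=\sum u_ib^{k-i}$. Then
\[
f(\psi,z)=\sum_u f^u(\phi(p),z)\,y^{|u|}.
\]
The exponents $u$ which occur have all entries less than $b$, and on such exponents $|u|$ is strictly increasing. Hence $f(\psi,z)\neq0$. In (1), the terms with $u<v$ vanish for small $p\in[0,\infty)^r$, so they vanish identically. This proves (1). In (2) we take $v=v_{\phi(0)}(f)$, and then the initial form $f^v\circ\phi$ is a unit.
\end{proof}

\begin{lem}\label{selection}
Let $T\subset\R^k$ be semialgebraic, and let $h$ be a function on $T$ with finitely many values and semialgebraic level sets. Suppose that $h(\phi(p))$ is constant for small $p\ge0$ whenever $\phi$ is a real analytic curve germ with $\phi(p)\in T$ for small $p\ge0$. Then $h$ is locally constant on $T$.
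\end{lem}

\begin{proof}
Otherwise a point of one level set lies in the closure of another. The curve selection lemma \cite[Proposition 8.1.13]{BCR} gives an analytic curve which passes through this point at $p=0$ and lies in the other level set for small $p>0$.
\end{proof}

\section{A projective Puiseux with parameter theorem}

The following is a version of \cite[Corollary 4.2]{MPP} with no hypothesis on any coefficient. It is proved in the appendix.

\begin{thm}\label{puiseux}
Let $H\in\OO[z]$ have degree $d\ge1$ and monomial discriminant. After substituting $y^{d!}$ for $y$ we can write
\begin{equation}\label{factor}
H=y^\mu\prod_{i=1}^d(a_iz-b_i),\qquad a_i,b_i\in\OO,\quad (a_i^0,b_i^0)\neq(0,0),
\end{equation}
where $a_ib_j-a_jb_i$ is monomial for all $i\ne j$.
\end{thm}

Here $(a_i^0,b_i^0)$ is nonzero as a pair of germs; it may vanish at $p=0$. The next proof shows that this can happen only when all the roots coincide along $y=0$.

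A nonzero $G\in\C[z]$ of degree at most $d$ has $d$ roots in $\PP=\C\cup\{\infty\}$, where $\infty$ is given multiplicity $d-\deg G$. Let $\rho(G)$ be the number of distinct roots in $\PP$. We make the convention $\rho(0)=1$.

\begin{cor}\label{count}
For $H$ as in Theorem \ref{puiseux}, the number $\rho(\init(H)(p,\cdot))$ is constant for $p$ near $0$.
\end{cor}

\begin{proof}
We have $\init(H)=\prod(a_i^0z-b_i^0)$. The vectors $\ell_i=(a_i^0,b_i^0)$ are nonzero over the field of meromorphic germs in $p$. Let them fall into $s$ classes under proportionality. The determinant of $\ell_i$ and $\ell_j$ is zero if they are in the same class, and is a unit otherwise.

Suppose that $s=1$. At each $p$, either some $\ell_i(p)$ vanishes or all the $\ell_i(p)$ define the same root. In both cases $\rho=1$. Suppose that $s\ge2$. Then each $\ell_i$ has unit determinant with some $\ell_j$, so it does not vanish near $0$. Hence $\rho=s$ there.
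\end{proof}

\section{Proof of the delineability criterion}

\subsection{Proof of Theorem \ref{main}}
Let $v$ be the least value of $w_\alpha(f)$ on $S$, and write
\[
G_\alpha(z)=f^v(\alpha,z)=\sum_{i=0}^dc_i(\alpha)z^i .
\]
For $\alpha\in S$ we have $G_\alpha=f_\alpha$ if $w_\alpha(f)=v$, and $G_\alpha=0$ otherwise. So $c_i$ vanishes on $S$ for $i>e$, and $c_e(\alpha_0)\neq0$ for some $\alpha_0\in S$.

We first show that $\rho(G_\alpha)$ is constant on $S$. Let $T\supset S$ be the semialgebraic set of all $\alpha\in\R^{n-1}$ such that $w_\alpha(f)\ge v$ and $v_\alpha(D)$ has the same value as on $S$. Let $\phi$ be a curve as in Lemma \ref{selection}. If $G_{\phi(p)}$ vanishes identically, then $\rho=1$ along $\phi$. Otherwise apply Lemma \ref{curves} to $\{f,l,D\}$. The polynomial $H=f(\psi,z)$ has degree $d$, monomial discriminant $D\circ\psi$, and initial form $G_{\phi(p)}$. By Corollary \ref{count}, $\rho$ is again constant along $\phi$ near $0$. So $\rho(G_\alpha)$ is locally constant on $T$, and constant on $S$.

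Now consider the condition
\begin{equation}\label{star}
G_\alpha\ne0\quad\text{for all }\alpha\in S,
\end{equation}
which says that $w_\alpha(f)$ is constant on $S$. Suppose that it holds, and fix $\alpha\in S$. Choose small disjoint discs in $\PP$ around the distinct roots of $G_\alpha$. We take them stable under conjugation for roots in $\R\cup\{\infty\}$, and disjoint from $\R\cup\{\infty\}$ for the other roots. For $\beta\in S$ near $\alpha$, each disc contains as many roots of $G_\beta$ as of $G_\alpha$, counted with multiplicity. Since $\rho$ is constant, each disc contains exactly one distinct root. Thus the roots are locally continuous maps to $\PP$ with constant multiplicities. By symmetry, each of them lies in $\R\cup\{\infty\}$ always or never.

If, in addition, $\infty$ is a root everywhere on $S$ or nowhere on $S$, then each of these maps is always finite or always infinite. As $S$ is connected, $f$ is then Lazard delineable on $S$ and $\deg f_\alpha=e$ throughout $S$. We now treat the three cases.

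(a) The polynomial $G_{\alpha_0}$ has a finite root and the root $\infty$. So $\rho\ge2$ on $S$, and \eqref{star} holds because $\rho(0)=1$. Since $c_d$ vanishes on $S$, the point $\infty$ is a root everywhere.

(b) We have $c_d=l^v$, and $l^u$ vanishes on $S$ for $u<v$. As $c_d(\alpha_0)\ne0$, the polynomial $l$ is valuation-invariant in $S$ if and only if $c_d$ has no zero in $S$. In that case \eqref{star} holds and $\infty$ is never a root, so $f$ is Lazard delineable.

Conversely, let $f$ be Lazard delineable, so that \eqref{star} holds. Suppose that $c_d$ has a zero in $S$. By connectedness, some zero $\alpha\in S$ is a limit of points $\beta\in S$ with $c_d(\beta)\ne0$. The root which equals $\infty$ at $\alpha$ is real and finite at these $\beta$, and is unbounded as $\beta\to\alpha$. This contradicts the continuity of the sections at $\alpha$.

(c) Here $G_\alpha=c_0(\alpha)=t^v(\alpha)$ on $S$, and $t^u$ vanishes on $S$ for $u<v$. In particular $t\neq 0$. Both conditions in (c) say that $c_0$ has no zero in $S$.

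Finally, a section of multiplicity $m$ is a simple root of $\partial_z^{m-1}f^v(\alpha,z)$. If $S$ is an analytic submanifold, it is analytic by the implicit function theorem. \qed

\subsection{Derivation of Corollary \ref{basis}}
We may assume that $B$ is nonempty and that $S$ is not a point. Let $F$ be the product of the elements of $B$. Its discriminant and leading coefficient are, up to sign, products of elements of $P_0(B)$. So they are valuation-invariant in $S$.

Suppose that $S\not\subset Z_\R(B)$. Then $f(\alpha,z)$ is nonconstant for some $f\in B$ and $\alpha\in S$. Here $w_\alpha(f)=0$, so $e(f,S)>0$. Theorem \ref{main} applied to $f$ shows that $\deg f_\beta>0$ for all $\beta\in S$. Hence $e(F,S)>0$, and $F$ is Lazard delineable on $S$ by the same theorem.

Suppose that $S\subset Z_\R(B)$. Then no point of $S$ is isolated in $Z_\R(B)$. Each trailing coefficient therefore belongs to $T_\R(B)$ or has no zero in $S$. So the trailing coefficient of $F$ is valuation-invariant in $S$, and $F$ is again Lazard delineable.

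By \eqref{fullval}, $F$ is valuation-invariant in each section and sector of its stack. These sets are connected, so the same holds for each $f\in B$. By \eqref{fullval} again, $f$ is Lazard delineable on $S$ and its sections are among those of $F$. \qed

\section{Proof of the validity of fully reduced projection}

\subsection{Lifting a test family}
We fix a scheme and a level $k$, and write $z=x_k$. The next proposition shows that invariance for a test family, unlike valuation-invariance, survives a fully reduced step.

\begin{prop}\label{lift}
Let $\psi$ be a test family in $\C^{k-1}$ for which the elements of $P_k$ are invariant. Assume one of the following:
\begin{enumerate}
\item[(A)] $F_k$ is not nullified at $\psi(0)$;
\item[(B)] $\psi^0$ is nonconstant and the elements of $T_\C(E_k)$ are $\psi$-invariant.
\end{enumerate}
Put $H=F_k(\psi,z)$. Then the following hold on a small polydisc $U$ about $0\in\C^r$.
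\begin{enumerate}
\item We have $\init(H)=h(p)\prod_{j=1}^s(z-\theta_j(p))^{m_j}$ with $s\ge0$, where $h$ and the $\theta_j$ are holomorphic, $h$ has no zero, and the graphs of the $\theta_j$ are disjoint.
\item Each $(\psi^0,\theta_j)$ is the centre of a test family in $\C^k$ for which all elements of $A_k$ are invariant.
\item Let $k$ be free, and let $(p_0,z_0)\in U\times\C$ lie on none of the graphs. Then all elements of $A_k$ are invariant for the test family $((p,q),y)\mapsto(\psi(p_0+p,y),z_0+q)$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (2) are trivial if $E_k$ is empty. Otherwise the leading coefficient and discriminant of $F_k$ are $\psi$-invariant. After substituting a power of $y$ for $y$, we have the factorization \eqref{factor}. Each $a_i$ divides the leading coefficient of $H$, so $a_i^0$ is zero or a unit.

(1) We claim that $b_i^0$ is a unit whenever $a_i^0=0$. If some $a_j^0$ is a unit, then $(a_jb_i-a_ib_j)^0=a_j^0b_i^0$ is nonzero, hence a unit, and the claim follows. So suppose that all $a_j^0$ vanish. Then $\init(H)=\pm\prod b_j^0$ does not involve $z$.

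In case (A) we have $\mu=0$ and $\init(H)(0)=F_k(\psi(0),z)\ne0$, which proves the claim. Consider case (B). For $f\in E_k$ the initial form of $f(\psi,z)$ divides $\init(H)$, and $f(\psi^0,z)$ is either this initial form or zero. So $\psi^0$ takes its values in $Z_\C(E_k)$. As $\psi^0$ is nonconstant, $\psi(0)$ is not isolated in this set. The trailing coefficient of each $f\in E_k$ therefore belongs to $T_\C(E_k)$ or is nonzero at $\psi(0)$. In either case it is $\psi$-invariant. Hence the trailing coefficient $\pm y^\mu\prod b_j$ of $H$ is monomial. Since $b_i^0\ne0$, the claim follows.

We now take for the $\theta_j$ the distinct germs $b_i^0/a_i^0$ with $a_i$ a unit. Their differences are units by Theorem \ref{puiseux}.

(2) Choose $\xi=b_i/a_i\in\OO$ with $\xi^0=\theta_j$. Since $\OO$ is a domain, $f(\psi,\xi)=0$ for some $f\in E_k$. Let $g$ be an element of $B_k\setminus\{f\}$, or the derivative $f_z$. Then $\res_z(f,g)$ is $\psi$-invariant: up to sign it belongs to $P_k$, or is the product of the leading coefficient and discriminant of $f$. This resultant lies in the ideal $(f,g)$. Substituting $(\psi,\xi)$, we see that $g(\psi,\xi)$ divides a monomial germ, and so is monomial. For $g\in A_k\setminus B_k$ the same holds by hypothesis.

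Let $L$ exceed the exponent of $y$ in all these monomial germs, and put
\[
\Psi=(\psi,\ \xi+y^L).
\]
The centre of $\Psi$ is $(\psi^0,\theta_j)$. By Taylor's formula,
\begin{align*}
g\circ\Psi&\equiv g(\psi,\xi)\pmod{y^L}\qquad(g\in A_k\setminus\{f\}),\\
f\circ\Psi&\equiv y^Lf_z(\psi,\xi)\pmod{y^{2L}} .
\end{align*}
By the choice of $L$, all the left-hand sides are monomial.

(3) The elements of $A_k\setminus B_k$ are invariant if $U$ is small. Since $\init(H)(p_0,z_0)\ne0$, the polynomial $F_k$ is invariant. Hence so are its factors, which are the elements of $B_k$.
\end{proof}

\subsection{Proof of Theorem \ref{oriented}}
Let $\mathcal C_k$ consist of the connected analytic submanifolds $S\subset\R^k$ with the following property. At every point, $S$ has a local parametrization whose complexification is the centre of a test family for which all elements of $A_k$ are invariant.

Valuation-invariance implies this property, by Lemma \ref{curves}(2). The property passes to submanifolds, by substitution in the parameter $p$. It implies that the sign of each $g\in A_k$ is locally constant on $S$, because $g\circ\psi^0$ is zero or a unit. This proves (1).

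For (2), apply case (A) of Proposition \ref{lift} at each point of $S$. Here $\init(H)=F_k(\psi^0,z)$, which is a real polynomial for real $p$. By symmetry, each $\theta_j$ is real for all small real $p$ or for none. So the real roots of $F_k$ are locally analytic functions on $S$ with disjoint graphs and constant multiplicities. As $S$ is connected, $F_k$ is delineable on $S$. Parts (2) and (3) of the proposition supply the required test families for the sections and, if $k$ is free, for the sectors. \qed

\subsection{The type of a point}
When $F_k$ is nullified at a free level, the preceding argument breaks down. The initial form of $H$ then depends on the test family, and need not be real. We therefore define the stacks intrinsically, and use test families only to locate their sections. Counting points in complex fibres is a familiar way to obtain real stacks \cite{Collins75,CMXY,Chen}; here we count through all the remaining levels at once.

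Fix a Lazard scheme. For $\alpha\in\C^k$ let $\nu_k(\alpha)$ be the number of elements of $A_k$ which vanish at $\alpha$. We define the \emph{type} $\tau_k$ on $\C^k$ by descending induction, starting from $\tau_n=\nu_n$. It takes finitely many values in a lexicographically ordered group $\Z^{N_k}$, and its level sets are constructible.

Given $\tau_k$, put $\sigma_k=\tau_k$ if $k$ is free. If $k$ is constrained, let $\sigma_k$ be $1$ on the zero set of $F_k$ and $0$ elsewhere. For $\alpha\in\C^{k-1}$ the function $\sigma_k(\alpha,\cdot)$ takes a single value $\gamma_k(\alpha)$ outside a finite set. Put
\begin{align*}
X_k(\alpha)&=\{\zeta\in\C:\sigma_k(\alpha,\zeta)\ne\gamma_k(\alpha)\},\\
\tau_{k-1}(\alpha)&=\Bigl(\gamma_k(\alpha),\ -\#X_k(\alpha),\ \sum_{\zeta\in X_k(\alpha)}\tau_k(\alpha,\zeta),\ \nu_{k-1}(\alpha)\Bigr).
\end{align*}
The numbers $\#X_k(\alpha)$ are bounded, and the level sets of $\tau_{k-1}$ are constructible, by quantifier elimination over $\C$. All types are invariant under complex conjugation. At a constrained level, $\gamma_k(\alpha)=1$ and $X_k(\alpha)=\emptyset$ if $F_k$ is nullified at $\alpha$. Otherwise $\gamma_k(\alpha)=0$ and $X_k(\alpha)$ is the set of roots of $F_k(\alpha,z)$.

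In the next lemma a \emph{hypersurface} is a Zariski closed set of pure codimension one, possibly empty. The \emph{jump set} of a function is the set where it exceeds its minimum.

\begin{lem}\label{purity}
Let $M$ be a nonsingular irreducible complex algebraic variety and $\phi:M\to\C^k$ a morphism.
\begin{enumerate}
\item The jump set of $\tau_k\circ\phi$ is a hypersurface in $M$.
\item Suppose that $k<n$ and that $\tau_k\circ\phi$ is constant. Then $\{(q,\zeta):\zeta\in X_{k+1}(\phi(q))\}$ is a finite unramified covering of $M$, and $\tau_{k+1}(\phi(q),\zeta)$ is constant on each of its components.
\end{enumerate}
\end{lem}

\begin{proof}
The jump set $J_0$ of $\nu_k\circ\phi$ is the union of the zero sets of those $g\circ\phi$, $g\in A_k$, which are not identically zero. So it is a hypersurface. This settles the case $k=n$, and we proceed by descending induction.

Let $c$ be the minimum of $\sigma_{k+1}(\phi(q),\zeta)$ on $M\times\C$, and let $\Delta$ be its jump set. Then $\Delta$ is a hypersurface. This is clear if $k+1$ is constrained, and is the induction hypothesis if $k+1$ is free. The local rings of $M$ are factorial, and so are the polynomial rings over them. Hence, over a Zariski neighbourhood of any point, $\Delta$ is the zero set of a nonzero squarefree polynomial $Q(q,z)$ with regular coefficients. Its degree $\delta$ in $z$ is the cardinality of a generic fibre of $\Delta$, so does not depend on the neighbourhood.

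If $Q(q,z)=0$ in $\C[z]$, then $\gamma_{k+1}(\phi(q))>c$. Otherwise $\gamma_{k+1}(\phi(q))=c$, and $X_{k+1}(\phi(q))$ is the set of roots of $Q(q,z)$. So the pair formed by the first two entries of $\tau_k(\phi(q))$ is at least $(c,-\delta)$. Let $M'$ be the set where equality holds. Locally it is the set where the leading coefficient and the discriminant of $Q$ do not vanish, the latter being taken as $1$ if $\delta=0$. Hence $M\setminus M'$ is a hypersurface, and over $M'$ the projection $\pi:\Delta\to M$ is a finite unramified covering.

Let $Y_1,\dots,Y_m$ be the components of this covering, of degrees $\delta_1,\dots,\delta_m$. They are nonsingular and irreducible. Let $c_i$ be the minimum of $\tau_{k+1}(\phi(q),\zeta)$ on $Y_i$, and $J_i$ its jump set. By induction $J_i$ is a hypersurface in $Y_i$, so $\pi(J_i)$ is a hypersurface in $M'$. On $M'$ the third entry of $\tau_k\circ\phi$ is at least $\sum\delta_ic_i$, with equality exactly outside the sets $\pi(J_i)$. As $M$ is irreducible, the hypersurface
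\[
(M\setminus M')\cup\pi(J_1)\cup\dots\cup\pi(J_m)\cup J_0
\]
is not all of $M$, and it is therefore the jump set of $\tau_k\circ\phi$. This proves (1). If this set is empty, then $M'=M$ and all $J_i$ are empty, which proves (2).
\end{proof}

\begin{lem}\label{stack}
Let $S\subset\R^{k-1}$ be a connected set on which $\tau_{k-1}$ is constant. Then $Q_\alpha(z)=\prod_{\zeta\in X_k(\alpha)}(z-\zeta)$ has constant degree and continuous real coefficients on $S$. Its real roots form the sections of a stack over $S$, and $\tau_k$ is constant on each section.
\end{lem}

\begin{proof}
Let $T\subset\C^{k-1}$ be the level set of $\tau_{k-1}$ which contains $S$. For each value $c$ of $\tau_k$, let $Q^c_\alpha$ be the product of the factors $z-\zeta$ of $Q_\alpha$ with $\tau_k(\alpha,\zeta)=c$. We claim that $\alpha\mapsto Q^c_\alpha$ is continuous on $T$, as a map to the disjoint union of the spaces of monic polynomials of each degree.

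Let $W$ be an irreducible component of the Zariski closure of $T$. By resolution of singularities \cite{Hironaka} there is a proper surjective morphism $\phi:M\to W$ with $M$ nonsingular and irreducible. The constructible set $T$ contains a dense open subset of $W$. By Lemma \ref{purity}(1), the value of $\tau_{k-1}$ on $T$ is therefore the minimum of $\tau_{k-1}\circ\phi$, and $\phi^{-1}(T)$ is Zariski open in $M$. By Lemma \ref{purity}(2), $Q^c_{\phi(q)}$ is continuous on $\phi^{-1}(T)$. The finitely many maps $\phi^{-1}(T)\to T$, one for each $W$, are closed in the classical topology, and their images cover $T$. Together they form a quotient map, and the claim follows.

For $\alpha\in S$ the polynomial $Q_\alpha=\prod_cQ_\alpha^c$ is real, monic and squarefree. It varies continuously, and has constant degree since $S$ is connected. So its real roots are continuous functions $\theta_1<\dots<\theta_s$ on $S$. For fixed $j$, the finitely many closed sets $\{\alpha\in S:Q_\alpha^c(\theta_j(\alpha))=0\}$ partition $S$. Hence one of them is all of $S$.
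\end{proof}

The next proposition is the only place in the proof of Theorem \ref{equational} where the relation between $A_k$ and $A_{k-1}$ is used.

\begin{prop}\label{constant}
Let $\psi$ be a test family in $\C^k$ for which the elements of $A_k$ are invariant. Then $\tau_k\circ\psi^0$ is constant near $0$.
\end{prop}

\begin{proof}
The function $\nu_k\circ\psi^0$ is constant near $0$, since each $g\circ\psi^0$ is zero or a unit. This settles the case $k=n$. We assume the result for $k$, with any number of parameters, and prove it for $k-1$.

We may suppose that $\psi^0$ is nonconstant. By the definition of a Lazard scheme, case (B) of Proposition \ref{lift} applies. By part (2) of that proposition and the induction hypothesis, we can shrink $U$ so that $\tau_k(\psi^0(p),\theta_j(p))$ has a constant value $c_j$ on $U$, for each $j$.

Let $k$ be constrained. If $y$ divides $H$, then $F_k$ is nullified at every $\psi^0(p)$. If not, then $F_k(\psi^0,z)=\init(H)$, so $F_k$ is nullified at no $\psi^0(p)$, and $X_k(\psi^0(p))=\{\theta_1(p),\dots,\theta_s(p)\}$.

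Let $k$ be free. By part (3) of the proposition and the induction hypothesis, $\tau_k(\psi^0(p),z)$ is locally constant on the complement of the graphs in $U\times\C$. This complement is connected, so the function has a single value $c$ there. Hence $\gamma_k(\psi^0(p))=c$ and $X_k(\psi^0(p))=\{\theta_j(p):c_j\ne c\}$.

In every case all the entries of $\tau_{k-1}\circ\psi^0$ are constant near $0$.
\end{proof}

\subsection{Proof of Theorem \ref{equational}}
Call a connected subset of $\R^k$ admissible if $\tau_k$ is constant on it.

(1) Let the elements of $A_k$ be valuation-invariant in a connected set $S$. Let $T\subset\R^k$ be the semialgebraic set where they have the same valuations as on $S$. By Lemma \ref{curves}(2) and Proposition \ref{constant}, the function $\tau_k$ on $T$ satisfies the hypothesis of Lemma \ref{selection}. So it is constant on $S$.

On any admissible set $\nu_k$ is constant. A polynomial which is nonzero at a point stays nonzero nearby, so the set of elements of $A_k$ which vanish is locally constant. By connectedness, all signs are constant.

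(2) The function $\gamma_k$ is constant on $S$, so $F_k$ is nullified everywhere or nowhere on $S$. In the second case $F_k(\alpha,z)$ has the same complex roots as the polynomial $Q_\alpha$ of Lemma \ref{stack}. These roots vary continuously and remain distinct, so their multiplicities in $F_k(\alpha,z)$ are locally constant by Rouch\'e's theorem. By the lemma, $F_k$ is delineable on $S$ and its sections are admissible.

(3) Take the stack of Lemma \ref{stack}. It is semialgebraic if $S$ is, since the relation $\zeta\in X_k(\alpha)$ is constructible. Its sections are admissible. So are its sectors, because there $\tau_k$ equals the constant $\gamma_k$.

Let $\alpha\in\C^{k-1}$ be arbitrary, and let $\Omega\subset\C$ be the complement of the set of roots of $(F_k)_\alpha$. By \eqref{fullval}, the elements of $A_k$ are valuation-invariant in $\{\alpha\}\times\Omega$. Apply Lemma \ref{curves}(2) and Proposition \ref{constant} to the germs $p\mapsto(\alpha,\zeta+p)$, $\zeta\in\Omega$. They show that $\tau_k(\alpha,\cdot)$ is locally constant on $\Omega$, hence constant. Therefore
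\begin{equation}\label{inclusion}
X_k(\alpha)\subset\{\zeta\in\C:(F_k)_\alpha(\zeta)=0\}.
\end{equation}
If $F_k$ is not nullified at $\alpha$, then $\nu_k(\alpha,\cdot)$ jumps at each of these roots, so equality holds.

The inclusion \eqref{inclusion} holds also at constrained levels, by definition. So, at every level, $X_k(\alpha)$ and $\tau_{k-1}(\alpha)$ can be computed from $F_k(\alpha,z)$, from $\nu_{k-1}(\alpha)$, and from the values of $\tau_k(\alpha,\cdot)$ at the roots of $(F_k)_\alpha$ and at one rational number which is not a root. For algebraic $\alpha$ this is a finite recursion. It only evaluates polynomials of the scheme at algebraic points and finds roots of Lazard evaluations. \qed

\section{Conclusion}

Given the invariance of the discriminant, Theorem \ref{main} replaces the two coefficient hypotheses of \cite{MPP} by a condition which is both necessary and sufficient. Theorems \ref{oriented} and \ref{equational} show that every equational constraint can be used with the fully reduced projection, as long as it is not nullified over a cell of positive dimension. Examples \ref{ex1} and \ref{ex2} rule out three natural strengthenings. Trailing coefficients cannot always be omitted, valuation-invariance cannot be carried through a fully reduced step, and a nullified constraint may require further projection.

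Two practical questions remain. Rule (4) of Algorithm \ref{algo} gives up a nullified constraint everywhere. It would be better to do so only over the cells concerned, in the manner of \cite{DNSU}. Also, the selection of roots in Theorem \ref{equational}(3) uses complex algebraic numbers. We have not analysed its cost, and a cheaper test would be useful.

\section{Appendix. Proof of the projective Puiseux theorem}

We adapt the classical monodromy argument, for which see \cite{Pawlucki} and the appendix of \cite{MPP}.

\begin{proof}[Proof of Theorem \ref{puiseux}]
The case $d=1$ is trivial, so let $d\ge2$. Choose a polydisc $U\times\Delta\subset\C^r\times\C$ on which the coefficients of $H$ are holomorphic and the discriminant has no zero with $y\ne0$. Put $\Delta^*=\Delta\setminus\{0\}$. The discriminant of $H$ is that of the associated binary form of degree $d$. So over each point of $U\times\Delta^*$ this form has $d$ distinct roots in $\PP$. By the implicit function theorem they are locally holomorphic, and form an unramified covering. The fundamental group of $U\times\Delta^*$ is generated by a loop around $y=0$, and the monodromy of this loop has order dividing $d!$. After substituting $y^{d!}$ for $y$ and adjusting $\Delta$, the roots are therefore holomorphic maps $\xi_i:U\times\Delta^*\to\PP$.

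Let $a\ne0$ be the leading coefficient of $H$. Outside the hypersurface $ya=0$ the functions $a\xi_i$ are holomorphic. They are roots of the monic polynomial $a^{d-1}H(z/a)$, whose coefficients are holomorphic on $U\times\Delta$. So they are bounded near each point of that hypersurface, and extend across it by Riemann's extension theorem. Thus $H$ splits into linear factors over the fraction field of $\OO$.

By Gauss's lemma, $H=c\prod(a_iz-b_i)$ with $c\in\OO$ and with $a_i,b_i$ coprime in $\OO$. Write $c=y^\mu c'$ with $c'$ not divisible by $y$, and absorb $c'$ into the first factor. This gives \eqref{factor}. The discriminant of $H$ now equals
\[
y^{\mu(2d-2)}\prod_{i<j}(a_ib_j-a_jb_i)^2 .
\]
It is monomial, and hence so is each of its factors.
\end{proof}

\end{document}
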